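# The rank of planar webs beyond infinitesimal automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marín, Pereira and Pirio proved that adding the orbits of a transverse infinitesimal automorphism to a planar $k$-web raises its rank by $k-1$. We extend this formula to symmetry operators of any order. For webs of maximal rank we replace the symmetry hypothesis by a necessary and sufficient condition, and we solve that condition completely for algebraic webs and projective vector fields. We obtain exceptional $k$-webs without infinitesimal automorphisms for all $k\ge5$, including a family of exceptional 5-webs with two moduli.

## 1. Introduction

A planar $k$-web $\mathcal W$ has rank at most $(k-1)(k-2)/2$. Equality holds for the web $\mathcal W_C$ dual to a reduced plane curve $C$ of degree $k$. A web of maximal rank that is not equivalent to some $\mathcal W_C$ is *exceptional*.

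For global webs on $\mathbb P^2$, rank is taken at a general point. Equivalence means that germs at some regular points are biholomorphic. A family *has $n$ moduli* if its parameter space has dimension $n$ and each member is equivalent to only finitely many others.

### Previous results

Marín, Pereira and Pirio [MPP, Theorem 1] proved that, if $\xi$ is a transverse infinitesimal automorphism of a $k$-web $\mathcal W$, then
$$\operatorname{rk}(\mathcal W\boxtimes\mathcal F_\xi)=\operatorname{rk}\mathcal W+k-1. \tag{1}$$
The later works [PP10, PP15, H22] use the result in this form.

Applying (1) to curves invariant under a $\mathbb C^*$-action, [MPP] lists $4k-14$ families of exceptional $k$-webs for each $k\ge5$. Their Theorem 2 states that one family has dimension at least $\lfloor k/2\rfloor-1$. Their curves, however, have degree $k-1$, and such a curve with $m$ nonlinear components has $m-1$ moduli. The construction therefore gives $\lfloor (k-1)/2\rfloor-1$ moduli, one fewer than stated when $k$ is even.

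Pereira and Pirio [PP10] classified the exceptional webs on $\mathbb P^2$ formed by pencils of lines and one nonlinear foliation. There are four infinite series, all with infinitesimal automorphisms, and thirteen sporadic webs. The continuous families of exceptional 5-webs known to me, those of [PT] and [MPP], have one modulus. Agafonov [A] showed that a confocal net together with the tangents to one of its conics is a 4-web of maximal rank. Fazoli and Pereira [FP] recently proved, for webs on projective manifolds, the conjecture of [MPP] that abelian relations are Liouvillian.

### New results

An **equation** of a regular germ of $k$-web is a holomorphic linear differential operator of order $k$, with nonzero principal symbol at the base point, that annihilates all first integrals of all $k$ foliations.

**Theorem A.** *Let $\mathcal W$ be a $k$-web and $\mathcal N$ an $m$-web, with $\mathcal W\boxtimes\mathcal N$ a regular germ.*

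1. *A web has maximal rank if and only if it has an equation.*
2. *Suppose $\mathcal N$ has an equation that maps the first integrals of each foliation of $\mathcal W$ to first integrals of the same foliation. Then, whatever the rank of $\mathcal W$,*
$$\operatorname{rk}(\mathcal W\boxtimes\mathcal N)=\operatorname{rk}\mathcal W+\operatorname{rk}\mathcal N+km-1.$$
3. *Suppose $\mathcal W$ has an equation $L$, and $\mathcal N=\mathcal F$ is the foliation defined by a submersion $v$. Then $\operatorname{rk}(\mathcal W\boxtimes\mathcal F)=\operatorname{rk}\mathcal W+k-1$ if and only if there are a function $h$ and a linear ordinary differential operator $D$ with*
$$L(G(v))=h\cdot(DG)(v)\quad\text{for all }G. \tag{R}$$

Formula (1) is the case $m=1$ of part 2, with $\xi$ as the equation. For an example with $m=2$, take the net $x\pm iy=\text{const}$ and the Laplacian. Adding this net to any $k$ families of concentric circles raises the rank by exactly $2k-1$.

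Let $(X:Y:Z)$ be coordinates on $\mathbb P^2$, and $(x:y:z)$ the dual coordinates.

**Theorem B.** *Let $C=\{f(x,y,z)=0\}$, with $f$ reduced of degree $d\ge4$. Let $\xi$ be a projective vector field whose foliation $\mathcal F$ is not a pencil of lines. Then $\mathcal W_C\boxtimes\mathcal F$ has maximal rank if and only if either $\xi$ preserves $\mathcal W_C$, or, in suitable coordinates, $f$ and a first integral $v$ of $\mathcal F$ have one of the following forms. Here $m\ge0$ and $\delta,\varepsilon\in\{0,1\}$.*

**(I)** *$v=X^aY^b/Z^{a+b}$ with $a,b$ coprime positive integers, and*
$$f=(x^e+y^e)(xy)^\delta z^\varepsilon\prod_{j=1}^m(x^ay^b-\lambda_jz^{a+b}),$$
*where $e\ge1$, $\lambda_j\neq0$, and either $a=b=1$ or $(e,\delta)=(1,0)$.*

**(II)** *$v=XY/Z^2$ and $f=x^{d-1}(c_1y+c_2z)+y^{d-1}(c_3x+c_4z)$.*

**(III)** *$v=(X^2-2YZ)/Z^2$ and*
$$f=y^\varepsilon\,(H_n+c_1yH_{n-1}+\dots+c_ny^nH_0)\prod_{j=1}^m(w-\lambda_jy^2),\qquad n\in\{1,2,3\},$$
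*where $w=x^2-2yz$, $\kappa=2d-3$, and*
$$H_0=1,\quad H_1=x,\quad H_2=\kappa x^2+w,\quad H_3=\kappa x^3+3xw.$$

*All these webs are exceptional.*

Type (I) with $m=0$ recovers the four series of [PP10].

**Theorem C.** *The following webs are exceptional and have no nonzero infinitesimal automorphism.*

1. *The 5-webs $\mathcal W_C\boxtimes\mathcal H$, where $\mathcal H$ is the Hesse pencil $(X^3+Y^3+Z^3)/XYZ=\mathrm{const}$ and $C$ is a reduced quartic*
$$c_1x(y^3-z^3)+c_2y(z^3-x^3)+c_3z(x^3-y^3)=0.$$
*This family has two moduli.*
2. *For $k\ge6$, the $k$-webs formed by a net of confocal conics, the tangents to $\lfloor k/2\rfloor-1$ of these conics, and, if $k$ is odd, the lines through a focus. This family has $\lfloor k/2\rfloor-1$ moduli. For even $k$, one of the largest families of [MPP] lies in its closure.*
3. *For $k\ge6$, the $k$-webs of type (I) with $m\ge1$. They form $3k-12$ families, and webs in different families are inequivalent.*

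None of these webs is equivalent to a web of [MPP], since those have infinitesimal automorphisms. Part 1 exceeds the dimension stated in [MPP, Theorem 2] for $k=5$. It also shows that the sporadic web $\mathcal H_5$ of [PP10], which is the case $c_1=c_2=0$, deforms.

For even $k$, part 2 gains one modulus over the construction of [MPP], and so proves the bound stated there. It also confirms, for one family in each even $k$, the suggestion of [MPP, Remark 4.1] that their webs are degenerations of other exceptional webs.

For odd $k\ge7$ the families are new, but their dimension only equals the known one. Individual members with small $k$ may coincide with known sporadic webs.

## 2. Proof of Theorem A

Part 1 is close in spirit to the prolongation criteria of Pantazi and Hénaut; see [H04, PP15]. Ordinary differential equations for one component of an abelian relation, as in part 3, go back to Abel and are also used in [FP].

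Let $u_1,\dots,u_k$ be submersions defining $\mathcal W$ and vanishing at $0$. Write $R(\mathcal W)$ and $M(\mathcal W)$ for the kernel and image of
$$\mathbb C\{t\}^k\to\mathcal O_{\mathbb C^2,0},\qquad (F_i)\mapsto\sum F_i(u_i).$$
Then $\dim R(\mathcal W)=\operatorname{rk}\mathcal W+k-1$. So maximal rank means $\dim R(\mathcal W)=k(k-1)/2$.

By Vandermonde's determinant, the powers $du_i(p)^j$ span a space of dimension $\min(k,j+1)$ at each point $p$. Looking at lowest-order terms, we see that a relation whose components all vanish to order at least $k-1$ at a point is zero.

**Maximal rank gives an equation.** For $p$ near $0$, consider the linear map sending the $k$-jets of the $F_i$ at $u_i(p)$ to the $k$-jet of $\sum F_i(u_i)$ at $p$. By the preceding remark, its kernel has dimension at least $k(k-1)/2$. Its rank is therefore at most
$$k(k+1)-\frac{k(k-1)}2=\binom{k+2}2-1.$$
By Vandermonde, its image projects onto all $(k-1)$-jets and contains $k$ independent homogeneous jets of degree $k$. So the image is a hyperplane, depending holomorphically on $p$. A linear form defining it is an operator $L$ that annihilates all first integrals. The symbol of $L$ is nonzero because the hyperplane projects onto the $(k-1)$-jets.

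**An equation gives maximal rank.** Let $L$ be an equation. We prove at the same time that
$$M(\mathcal W)=\ker L. \tag{2}$$
Applying $L$ to $u_i^k$ shows that its symbol at $0$ vanishes on the $k$ directions $du_i(0)$, and hence on no others. Choose local coordinates $(x,y)$ with $\{y=0\}$ transverse to the web. This line is noncharacteristic for $L$. Normalize $u_i(x,0)=x$. The functions $p_i(x)=\partial_yu_i(x,0)$ then take distinct values at $0$.

The Cauchy data of $\varphi=\sum F_i(u_i)$ are
$$E_j(F):=\partial_y^j\varphi(x,0)=\sum_ip_i^jF_i^{(j)}+(\text{lower derivatives}),\qquad 0\le j<k.$$
Given germs $g_j(x)$, the system $E_j(F)=g_j$ is equivalent to the differential equations
$$E_j(F)^{(k-1-j)}=g_j^{(k-1-j)}$$
together with the $k(k-1)/2$ initial conditions
$$E_j(F)^{(r)}(0)=g_j^{(r)}(0),\qquad r+j\le k-2.$$

By Vandermonde, the differential equations can be solved for the $F_i^{(k-1)}$. Their solutions are thus parametrized by the $k(k-1)$ numbers $F_i^{(n)}(0)$ with $n\le k-2$. The initial conditions are independent, because those with $r+j=n$ have the independent leading parts $\sum_ip_i(0)^jF_i^{(n)}(0)$, $0\le j\le n$.

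So the system is always solvable, and the homogeneous system has a solution space of dimension $k(k-1)/2$. Elements of $\ker L$ are determined by their Cauchy data. This gives (2) and $\dim R(\mathcal W)=k(k-1)/2$, proving part 1.

**Part 2.** Let $L$ be the given equation of $\mathcal N$. By hypothesis, $L(F(u_i))=(D_iF)(u_i)$ for an ordinary differential operator $D_i$ of order $m$. Its leading coefficient is the symbol of $L$ on $du_i$, which is nonzero at $0$. Hence $D=\bigoplus D_i$ is surjective on $\mathbb C\{t\}^k$, with kernel of dimension $km$.

By (2), the function $\sum F_i(u_i)$ lies in $M(\mathcal N)$ exactly when $DF\in R(\mathcal W)$. We obtain an exact sequence
$$0\to R(\mathcal N)\to R(\mathcal W\boxtimes\mathcal N)\to D^{-1}R(\mathcal W)\to0.$$
Thus $\dim R(\mathcal W\boxtimes\mathcal N)=\dim R(\mathcal N)+\dim R(\mathcal W)+km$, which is the stated formula.

**Part 3.** Write
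$$L(G(v))=h\Big(G^{(k)}(v)+\sum_{j<k}c_jG^{(j)}(v)\Big).$$
By transversality $h$ is a unit, and (R) says that the $c_j$ are functions of $v$.

Suppose they are, and let $\xi$ be a nonvanishing vector field tangent to $\mathcal F$. Then $\xi\circ h^{-1}\circ L$ is an equation of $\mathcal W\boxtimes\mathcal F$. So this web has maximal rank, which equals $\operatorname{rk}\mathcal W+k-1$.

Conversely, if the rank rises by $k-1$, the space of $G$ with $G(v)\in M(\mathcal W)$ has dimension $k$. Substitute a basis into $L(G(v))=0$. Its Wronskian is not identically zero, so Cramer's rule expresses the $c_j$ as functions of $v$. ∎

## 3. Two lemmas on algebraic webs

We regard functions on open subsets of $\mathbb P^2$ as homogeneous functions of degree $0$ in $\mathbf X=(X,Y,Z)$. A homogeneous differential operator on $\mathbb C^3$ induces an operator in the chart $Z=1$. The induced symbol is the restriction of the original symbol to covectors $\eta$ with $\langle\mathbf X,\eta\rangle=0$. Write $f(\partial)=f(\partial_X,\partial_Y,\partial_Z)$.

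If $t(\mathbf X)$ is a simple root of $\Psi(t,\mathbf X)=0$, then
$$F(t(\mathbf X))=\frac1{2\pi i}\oint F(t)\,\partial_t\log\Psi(t,\mathbf X)\,dt. \tag{3}$$
So an operator in $\mathbf X$ that kills $\log\Psi$ for every $t$ kills every function of $t(\mathbf X)$. For $\Psi$ linear in $\mathbf X$, this is the classical superposition of plane waves.

**Lemma 1.** *If $C=\{f=0\}$ is reduced of degree $d$, then $f(\partial)$ is an equation of $\mathcal W_C$ at a general point.*

*Proof.* For $q\in\mathbb C^3\setminus\{0\}$,
$$f(\partial)\log\langle\mathbf X,q\rangle=(-1)^{d-1}(d-1)!\,\frac{f(q)}{\langle\mathbf X,q\rangle^d}. \tag{4}$$
Apply (3) with $\Psi=\langle\mathbf X,\gamma(t)\rangle$, where $\gamma$ is a local parametrization of $C$. The induced symbol is not identically zero, because $\langle\mathbf X,\eta\rangle$ does not divide $f(\eta)$. ∎

The next lemma rests on the classical uniqueness of linearization [BB].

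**Lemma 2.** *A local biholomorphism that sends four pairwise transverse foliations by lines to foliations by lines is projective.*

*Consequently, consider the global webs on $\mathbb P^2$ that locally have at least four linear foliations and at least one nonlinear foliation. Such a web is not linearizable, and its infinitesimal automorphisms are projective. It is equivalent to only finitely many projective classes of such webs.*

*Proof.* By interpolation, four transverse foliations determine a unique equation $y''=A_0+A_1y'+A_2y'^2+A_3y'^3$ satisfied by their leaves. This class of equations is invariant under changes of coordinates. The biholomorphism therefore preserves $y''=0$, so it is projective. Non-linearizability and the claim on automorphisms follow.

For finiteness, let $\phi$ be a local equivalence from $\mathcal W$ to $\mathcal W'$. It linearizes some 4-subweb of $\mathcal W$. The associated second-order equation continues along any path in the regular set of $\mathcal W$. It remains projectively flat by the identity theorem, so its developing map $\phi$ also continues along the path. We may thus assume that $\phi$ is defined at a fixed base point. There are finitely many 4-subwebs at that point. Each determines $\phi$, and hence $\mathcal W'$, up to a projective map. ∎

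## 4. Proof of Theorem B

By Lemma 2, these webs are exceptional whenever they have maximal rank. Put
$$\Phi=v^{-s}f(\partial)v^s=\sum_{j=0}^d\Phi_js^j.$$
Then $f(\partial)G(v)=\sum\Phi_j\,(v\,d/dv)^jG$. By Lemma 1 and Theorem A(3), maximal rank is equivalent to:

**(R′)** All ratios $\Phi_j/\Phi_d$ are first integrals of $\mathcal F$.

Since $\mathcal F$ is not a pencil of lines, the matrix of $\xi$ has one Jordan block for each eigenvalue. This leaves three cases. We write $(s)_n=s(s-1)\cdots(s-n+1)$.

### 4.1. Three eigenvalues

Here $v=X^\alpha Y^\beta Z^\gamma$, with $\alpha+\beta+\gamma=0$ and $\alpha\beta\gamma\ne0$. Write $f=\sum c_\mu x^iy^jz^l$ with $\mu=(i,j,l)$. Then
$$\Phi=\sum_\mu c_\mu B_\mu(s)X^{-i}Y^{-j}Z^{-l},\qquad B_\mu=(\alpha s)_i(\beta s)_j(\gamma s)_l.$$

**Sufficiency.** In type (II), every $B_\mu$ is proportional to $s\,(s)_{d-1}$, so (R′) holds.

In type (I), write $f=(x^e+y^e)\sum_qg_q(x^ay^b)^qz^{l_q}$. Since $e=1$ or $a=b=1$, we have
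$$B_{(qa+e,qb,l)}=a^e(s-q)_eB_{(qa,qb,l)},\qquad B_{(qa,qb+e,l)}=b^e(s-q)_eB_{(qa,qb,l)}. \tag{5}$$
Hence
$$\Phi=(a^eX^{-e}+b^eY^{-e})Z^{e-d}\sum_qg_q(s-q)_eB_{(qa,qb,l_q)}\,v^{-q},$$
which satisfies (R′).

**Necessity, first subcase: all the $B_\mu$ that occur are proportional.** They then share the multiset of nonzero roots
$$\Big\{\tfrac1\alpha,\dots,\tfrac{i-1}\alpha\Big\}\cup\Big\{\tfrac1\beta,\dots,\tfrac{j-1}\beta\Big\}\cup\Big\{\tfrac1\gamma,\dots,\tfrac{l-1}\gamma\Big\}.$$
The numbers $\alpha,\beta,\gamma$ do not all lie on one ray from $0$. If $\gamma$ is alone on its ray, then $\max(l-1,0)$ is the same for all monomials. It is then zero, because $f$ is reduced. The same applies to $\alpha$ and $\beta$. Since $d\ge4$, they cannot all be alone on their rays. So we may assume $\alpha/\beta>0$, and $l\le1$ in every monomial.

Since $f$ is reduced, some monomial has $i\le1$ and some has $j\le1$. The common multiset is therefore both $\{1/\beta,\dots,r/\beta\}$ and $\{1/\alpha,\dots,r/\alpha\}$, with $r\ge1$. Thus $\alpha=\beta$, and no nonzero root is repeated.

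Every monomial is now $x^{r+1}y^jz^l$ or $x^jy^{r+1}z^l$, with $j,l\le1$. If $d-r-1=1$, we get type (II). If $d-r-1$ is $0$ or $2$, rescaling gives $x^d+y^d$ or $xyz(x^{d-3}+y^{d-3})$, both of type (I).

**Necessity in general.** Assume (R′). If $(\alpha:\beta:\gamma)$ is not rational, the rational first integrals are constant, and we are in the first subcase. Otherwise we may take $v=X^aY^b/Z^{a+b}$. The rational first integrals then form the field $\mathbb C(v)$.

Put $\tau=(a,b,-a-b)$ and divide the exponents into classes modulo $\mathbb Z\tau$. If only one class occurs in $f$, then $\xi$ preserves $\mathcal W_C$. Assume that at least two occur.

Within a class the $B_\mu$ are linearly independent. Indeed, in a linear relation take the term with smallest $l$, and evaluate at $s=-(l+1)/(a+b)$. That term is nonzero and all the others vanish.

By (R′), we can write $\Phi=h\,D(s,v)$, where the coefficients of $D$ as a polynomial in $s$ generate the unit ideal of $\mathbb C[v^{\pm1}]$. Bézout's identity shows that $h$ is a Laurent polynomial in $X,Y,Z$. So the part of $\Phi$ coming from one class is a monomial times $p(v)D(s,v)$, with $p\in\mathbb C[v^{\pm1}]$. By the linear independence just proved, $p$ has no zero in $\mathbb C^*$. Hence $p$ is a monomial.

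It follows that there is a set $S\subset\mathbb Z$, with $\min S=0$, such that each class contributes exactly the exponents $\mu+n\tau$, $n\in S$, for some initial exponent $\mu$. Moreover, the sequences $(c_{\mu+n\tau}B_{\mu+n\tau})_{n\in S}$ of different classes are proportional. If $S=\{0\}$, we are in the first subcase.

Suppose $|S|\ge2$, and take two initial exponents $\mu=(i,j,l)$ and $\mu'=(i',j',l')$. Then $l,l'\ge2$, and comparing the negative roots of $B_\mu$ and $B_{\mu'}$ gives $l=l'$. Say $e=i-i'=j'-j>0$. After cancellation, $(as-i')_e$ and $(bs-j)_e$ are proportional. Hence $i'/a=j/b$, and $a=b=1$ if $e\ge2$. So, for an integer $\delta\ge0$,
$$\mu=(\delta a+e,\delta b,l),\qquad \mu'=(\delta a,\delta b+e,l).$$
The quantity $bi-aj$ is constant on each class, and we have just shown that it has opposite signs on any two classes that occur. There are therefore exactly two classes. By (5), their coefficient sequences are proportional. After rescaling,
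$$f=(x^e+y^e)(x^ay^b)^\delta z^\varepsilon\prod(x^ay^b-\lambda_jz^{a+b}).$$
Reducedness forces $\varepsilon\le1$, and either $\delta=0$ or $\delta=a=b=1$. This is type (I).

### 4.2. Two eigenvalues

Here $v=(X/Z)e^{t}$ with $t=Y/Z$, and the rational first integrals are constant. Put $n=d-i$. Induction on $l$ shows that the monomial $x^iy^{n-l}z^l$ contributes to $\Phi$ the term
$$(-1)^l(s)_iX^{-i}Z^{-n}\big(s^nt^l+l\,s^{n-1}(s+n-1)t^{l-1}+\text{lower powers of }t\big).$$
Condition (R′) says that the coefficients of all the $X^{-i}Z^{-n}t^l$ in $\Phi$ are multiples of a single polynomial in $s$.

For each $i$ that occurs in $f$, take the largest corresponding $l$. It gives a nonzero coefficient proportional to $(s)_is^{d-i}$. Some $i\le1$ occurs, so the common polynomial is $s^d$, and every $i$ is at most $1$. Then $n>1$, and the coefficient of $t^{l-1}$ is a multiple of $s^d$ only if $l=0$. Thus $y^{d-1}$ divides $f$, a contradiction. This case gives no web of maximal rank.

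### 4.3. One eigenvalue

Here $\xi=Z\partial_X+X\partial_Y$ and $v=Q/Z^2$, with $Q=X^2-2YZ$. Direct differentiation gives
$$\begin{aligned}
\partial_Y(Q^\sigma Z^t)&=-2\sigma\, Q^{\sigma-1}Z^{t+1},\\
w(\partial)(Q^\sigma Z^t)&=2\sigma(2\sigma+2t+1)\,Q^{\sigma-1}Z^t,\\
\partial_X^{2j}Q^\sigma\big|_{X=0}&=(2j-1)!!\,2^j(\sigma)_j\,Q^{\sigma-j}\big|_{X=0}.
\end{aligned} \tag{6}$$
The operator $\partial_Y$ is invertible on $\mathbb C(s)[X,Q^{\pm1},Z^{\pm1}]\,v^s$. So $g(\partial)v^s$ is defined for every $g\in\mathbb C[x,y^{\pm1},z]$ that is homogeneous of degree $d$. Setting $y=1$ identifies these $g$ with $\mathbb C[x,w]$. A prime will denote $\partial/\partial x$ at fixed $w$. Define
$$\Lambda(g)=v^{-s}g(\partial)v^s\big|_{X=0,\,Z=1}\in\mathbb C(s)[v^{\pm1}].$$

We have $[g(\partial),\xi]=g'(\partial)$ and $\xi v^s=0$. In the coordinates $(X,v)$ on $Z=1$, we have $\xi=\partial_X$. Taylor's formula gives
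$$\Phi|_{Z=1}=\sum_j\frac{(-X)^j}{j!}\Lambda(f^{(j)}).$$
So (R′) holds exactly when the $\Lambda(f^{(j)})$ span a line over $\mathbb C(v)$.

The map $\Lambda$ kills polynomials that are odd in $x$. Put $e_{j,i}=x^{2j}w^i/(2j-1)!!$ and $N=d-i-j$. By (6),
$$\Lambda(e_{j,i})=(-1)^d2^N(s)_NR_i(s)\,v^{-N},\qquad R_i=\prod_{r=0}^{i-1}(1-2s-2r),$$
where $(s)_N=\Gamma(s+1)/\Gamma(s+1-N)$ also for negative $N$. Since $\deg R_i=i$, the map $\Lambda$ is injective on $\mathbb C[x^2,w]$.

The identity $2(s-N+1)R_i=-R_{i+1}-(\kappa-2j)R_i$ shows that $-v\Lambda(g)=\Lambda(Tg)$ for even $g$, where
$$Te_{j,i}=e_{j,i+1}+(\kappa-2j)e_{j+1,i}.$$
The map $T$ is $\mathbb C[w]$-linear. Since $\kappa$ is odd, the polynomials $T^j1$ form a $\mathbb C[w]$-basis of $\mathbb C[x^2,w]$. Let $E$ be their span over $\mathbb C$. The first three are
$$1,\qquad w+\kappa x^2,\qquad w^2+2\kappa wx^2+\tfrac13\kappa(\kappa-2)x^4. \tag{7}$$
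This basis identifies $\mathbb C[x^2,w]$ with a polynomial ring $\mathbb C[T,w]$. Therefore, for $0\ne A\in\mathbb C[w]$ and even $g$, we have $\Lambda(g)\in\mathbb C(v)\Lambda(A)$ if and only if $g\in AE$.

Let $A(w)$ be the leading coefficient of $f$ in $x$. The last nonzero derivative of $f$ is a constant multiple of $A$. So (R′) says that the even part of every $f^{(j)}$ lies in $AE$. Equivalently, $f\in A\cdot U$, where
$$U=\{g\in\mathbb C[x,w]:\text{ the even part of every }g^{(j)},\ j\geq 0,\text{ lies in }E\}.$$

The space $U$ is stable under differentiation. Its elements have constant leading coefficient in $x$, since $E\cap\mathbb C[w]=\mathbb C$. By (7) it contains $H_0,\dots,H_3$, which therefore span its elements of degree at most $3$.

Suppose $U$ had an element of degree at least $4$. After differentiating, rescaling and subtracting multiples of the $H_i$, we would obtain $g\in U$ with $g'=H_3$. Then
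$$g=\tfrac14\kappa x^4+\tfrac32wx^2+c(w)$$
would lie in $E$. Comparing the coefficients of $x^4$ and $wx^2$ with (7) gives $\kappa=\kappa-2$, which is absurd.

Thus $U=\langle H_0,\dots,H_3\rangle$. If $f\in\mathbb C[w]$, then $\xi$ preserves $\mathcal W_C$. Otherwise, homogenizing gives exactly type (III). ∎

## 5. Proof of Theorem C

By Lemma 2, all the webs in question are exceptional once they have maximal rank, and their infinitesimal automorphisms are projective.

### 5.1. The Hesse family

Let $v=(X^3+Y^3+Z^3)/XYZ$ and $\omega=e^{2\pi i/3}$. For $r=0,1,2$,
$$v-3\omega^r=\frac{1}{XYZ}\prod_{j=0}^2(X+\omega^jY+\omega^{r-j}Z).$$
Each quartic $f$ of the family vanishes at the three coordinate points and at the nine points $(1:\omega^i:\omega^j)$. By (4), $f(\partial)$ kills the three functions $\log(v-3\omega^r)$.

Together with $1$, these are four independent functions of $v$. By (2) they lie in $M(\mathcal W_C)$. Hence $\dim R(\mathcal W_C\boxtimes\mathcal H)\ge6+4=10$, and the rank is maximal.

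A projective equivalence between two members preserves $\mathcal H$, so it permutes the nine base points of the pencil. These points contain a projective frame, so such maps form a finite group. Thus there are no infinitesimal automorphisms. The parameter space is a nonempty open subset of $\mathbb P^2$, so Lemma 2 gives two moduli.

### 5.2. The confocal family

Write the coordinates as $X_i$ and $x_i$. Fix distinct numbers $e_1,e_2,e_3$, and put
$$q_t=\sum(t-e_i)x_i^2,\qquad \Psi_t=\sum\frac{X_i^2}{t-e_i}.$$
The conics $\Psi_t=0$ are dual to the conics $q_t=0$. They form the confocal net $\mathcal N$. Its first integrals are the two roots $t$ of $\Psi_t=0$, the classical elliptic coordinates.

Write $k=2m+\varepsilon+2$ with $\varepsilon\in\{0,1\}$. Choose distinct $t_1,\dots,t_m$ outside $\{e_1,e_2,e_3\}$, and a linear factor $\ell$ of $q_{e_1}$. The line $\ell=0$ is dual to a focus. Our web is $\mathcal W_C\boxtimes\mathcal N$, where $C$ is defined by
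$$f=\ell^\varepsilon q_{t_1}\cdots q_{t_m}.$$
Define
$$V=\sum_{\rm cyc}(e_2-e_3)x_2x_3\,\partial_{x_1},\qquad P=\sum_{\rm cyc}(e_2-e_3)X_1\,\partial_{X_2}\partial_{X_3}.$$

First,
$$P\log\Psi_t=-\frac{4X_1X_2X_3}{\Psi_t^2}\sum_{\rm cyc}\Big(\frac1{t-e_2}-\frac1{t-e_3}\Big)=0.$$
By (3), $P$ kills the first integrals of $\mathcal N$.

Second, $Vq_t=0$ for all $t$. In particular $\ell$ divides $V\ell$, so $Vf=cf$ for a linear form $c$, possibly zero. Since $[f(\partial),X_i]=(\partial f/\partial x_i)(\partial)$, we get
$$f(\partial)\,P=P\,f(\partial)+(Vf)(\partial)=(P+c(\partial))\,f(\partial).$$

This operator has order $k$. The left-hand expression shows that it kills the first integrals of $\mathcal N$, and the right-hand one that it kills those of $\mathcal W_C$. Its induced symbol is nonzero at a general point, since the irreducible polynomial $\langle\mathbf X,\eta\rangle$ divides the symbol of neither $f(\partial)$ nor $P$. It is therefore an equation of $\mathcal W_C\boxtimes\mathcal N$, and Theorem A(1) gives maximal rank.

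A projective equivalence between two members preserves $\mathcal N$. Its dual therefore permutes the four base points of the pencil $q_t$, and such maps form a finite group. So there are no infinitesimal automorphisms. Since $\deg f=k-2\ge4$, Lemma 2 gives $m=\lfloor k/2\rfloor-1$ moduli.

For the degeneration, let $k$ be even. After a projective change of coordinates and of the parameter $t$, the confocal conics are $X^2/(t+\rho)+Y^2/t=1$ with $\rho\ne0$. The net is then
$$XY(dY^2-dX^2)+(X^2-Y^2-\rho)\,dX\,dY=0.$$
As $\rho\to0$, this tends to $(X\,dX+Y\,dY)(X\,dY-Y\,dX)=0$. The limit web consists of the tangents to $m$ arbitrary concentric circles, the lines through their centre, and the orbits of the rotation field. This is the family of [MPP, §4.1] with $a=2$, $b=1$ and $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,0,0)$. It has $m-1$ moduli.

### 5.3. The families of type (I)

These webs have maximal rank by Theorem B. A projective vector field preserving $\mathcal F$ fixes its three singular points, so it is diagonal. If it preserves the web, its dual preserves a line $x=\zeta y$ and a curve $x^ay^b=\lambda z^{a+b}$, with $\zeta\lambda\ne0$. Its three eigenvalues are then equal, so it is zero.

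Let $d=k-1\ge5$. An equivalence between two such webs sends at least $d-1\ge4$ linear foliations to linear foliations, so it is projective. It therefore preserves the following data:

- the pair $\{a,b\}$, which is determined by $\mathcal F$;
- the number $e$ of components of $C$ not invariant under the dual flow;
- the number $2\delta+\varepsilon$ of invariant lines in $C$.

It remains to count these data.

For $a=b=1$, we count the solutions of $e+2\delta+\varepsilon+2m=d$ with $e,m\ge1$. There are
$$\sum_{r=0}^3\Big\lfloor\frac{d-1-r}2\Big\rfloor=2d-6.$$
For $a<b$, we count the reduced fractions $a/(a+b)\in(0,\tfrac12)$ whose denominator divides $d-1-\varepsilon$. Summing over $\varepsilon$ gives
$$\Big\lfloor\frac{d-2}2\Big\rfloor+\Big\lfloor\frac{d-3}2\Big\rfloor=d-3.$$
The total is $3d-9=3k-12$. ∎
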